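\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{cite,times}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Time-domain scattering by periodic structures]{A sharp solvability condition for time-domain scattering by periodic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the time-domain scattering of an electromagnetic plane wave by a one-dimensional grating with bounded measurable permittivity and permeability. We determine exactly the angles of incidence for which there is a causal solution of at most exponential growth. The threshold is given by a periodic eikonal inequality. Up to and including the threshold, every pulse has a unique solution; beyond it, no nonzero pulse has one. In the solvable range we prove an energy estimate which is uniform in time, loses no derivative, and has the optimal constant. The local energy tends to zero for every pulse of finite energy, and it is integrable in time for sufficiently regular pulses, without any nontrapping assumption.
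\end{abstract}
\maketitle

\section{Introduction}

We study the scattering of a pulsed electromagnetic plane wave by a diffraction grating, that is, by a medium which is periodic in $x$, invariant in $y$, and homogeneous above and below a horizontal layer. Gratings are basic components of spectrometers, pulse compressors, and thin-film solar cells. Their physical and mathematical theory is described in \cite{Petit,BaoLi}.

For time-harmonic waves, solvability is well understood. A solution exists at every angle and frequency, and it is unique unless the grating supports a guided wave \cite{BS}; see \cite{HKZ} for recent work on the exceptional case. No ordering of the refractive indices is required.

In the time domain, the usual device \cite{VSK} is to shift time by $c_1x$, where $c_1=\sqrt{\varepsilon_1\mu_1}\cos\theta$ is the horizontal slowness of the incident wave and $\varepsilon_1,\mu_1$ describe the upper medium. The shifted field $U$ is periodic, and the coefficient of $\partial_t^2U$ in its equation is $\varepsilon-c_1^2\mu^{-1}$. Gao and Li \cite{GL} keep this coefficient positive by assuming
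\begin{equation}\label{GLH}
\varepsilon\mu\ge\varepsilon_1\mu_1 .
\end{equation}
They reduce the problem to a bounded cell $\Omega$ by a transparent boundary condition (TBC) with datum $\rho$, and prove well-posedness together with the estimates
\begin{align}
\|U\|_{L^\infty(0,T;H^1(\Omega))}&\lesssim T\|\rho\|_{L^1(0,T;H^{-1/2})}+\|\partial_t\rho\|_{L^1(0,T;H^{-1/2})},\label{GL1}\\
\|U\|_{L^2(0,T;H^1(\Omega))}&\lesssim T^{3/2}\|\rho\|_{L^1(0,T;H^{-1/2})}+T^{1/2}\|\partial_t\rho\|_{L^1(0,T;H^{-1/2})}.\label{GL2}
\end{align}
Dispersive materials and convolution quadrature are treated by Fan and Monk \cite{FM}, biperiodic structures by Bao, Hu, Li and Wang \cite{BHLW}, and perfectly matched layers by Chen, Gao and Li \cite{CGL}. To our knowledge, all existing results rest on a pointwise positivity condition of this kind. Some condition is needed, since the total reflection of a pulse at a flat interface produces a precursor \cite{Friedlander}.

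Our aim is to find the exact condition. Let $\kappa_*$ be the largest number $\kappa$ for which some Lipschitz function $\phi(x,z)$, periodic in $x$, satisfies
\begin{equation}\label{EIK}
|\kappa e_1+\nabla\phi|^2\le\varepsilon\mu\quad\text{a.e.},\qquad e_1=(1,0).
\end{equation}
For arbitrary bounded measurable coefficients with positive lower bounds, we prove the following dichotomy in the class of Laplace transformable causal fields.
\begin{itemize}
\item If $|c_1|\le\kappa_*$, every pulse has a unique solution (Theorem \ref{WP}).
\item If $|c_1|>\kappa_*$, no nonzero pulse has a solution (Theorem \ref{NE}).
\end{itemize}
In the first case $\varepsilon-c_1^2\mu^{-1}$ may change sign. We also improve the estimates, even under \eqref{GLH}, by using the fact that the datum of a plane wave with profile $f$ is a multiple of $f'(t)$. The factor $T$ and the derivative of $\rho$ disappear from \eqref{GL1}. Once an explicit multiple of $f(t)$ is subtracted from the field, both powers of $T$ in \eqref{GL2} can be replaced by $\sqrt{\log(2+T)}$, and by a constant for slightly smoother data (Theorem \ref{AP}). For a constant which is uniform over the media, this extra smoothness cannot be omitted (Proposition \ref{SH}).

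Existence follows by adapting the time shift to the medium and then using the Laplace transform and the TBC as in \cite{GL}. The integrated estimates come from a frequency average which we bound by counting eigenvalues. This is related in spirit to the Weyl law for mean dwell times \cite{Pierrat} and to the weak effect of trapping at most frequencies \cite{LSW}. The main difficulty is nonexistence. For smooth media one could appeal to unique continuation for the wave equation \cite{Tataru}, but that theory does not cover measurable coefficients. We develop instead an oscillation theory for real values of the Laplace variable $s$. It uses a positive multiplier and a stream function, an idea which we take from the work of Kenig, Silvestre and Wang on Landis' conjecture \cite{KSW}. These produce a two-dimensional analogue of the Pr\"ufer angle. Causality forces this angle to be $o(s)$, and a solution of \eqref{EIK} then appears in the limit $s\to\infty$.

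Section \ref{PF} formulates the problem and introduces $\kappa_*$ and the TBC. Section \ref{RP} treats the range $|c_1|\le\kappa_*$, and section \ref{SP} the range $|c_1|>\kappa_*$. Section \ref{CL} lists the questions that remain.

\section{Problem formulation}\label{PF}

We first fix the model and the notion of solution, and then carry out the two reductions on which the existence theory is based.

\subsection{A model problem}

In the transverse electric polarization, Maxwell's equations reduce to
\[
\varepsilon\partial_t^2E=\nabla\cdot(a\nabla E),\qquad a=\mu^{-1},\quad (x,z)\in\mathbb R^2 .
\]
The transverse magnetic case is obtained by interchanging $\varepsilon$ and $\mu$, which does not affect \eqref{EIK}. The coefficients are measurable, bounded above and below by positive constants, and $\Lambda$-periodic in $x$. We regard periodic functions as functions on the cylinder $M=(\mathbb R/\Lambda\mathbb Z)\times\mathbb R$, which we divide into
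\[
\Omega=\{h_2<z<h_1\},\qquad\Omega_1=\{z>h_1\},\qquad\Omega_2=\{z<h_2\}
\]
by the circles $\Gamma_j=\{z=h_j\}$. In $\Omega_j$ the coefficients take constant values $\varepsilon_j,\mu_j$. We put $a_j=\mu_j^{-1}$ and $\kappa_j=\sqrt{\varepsilon_j\mu_j}$. Nothing else is assumed about the medium.

A \emph{pulse} is a real function $f\in H^1_{\rm loc}(\mathbb R)$ which vanishes for $t\le0$ and satisfies $e^{-\sigma t}f'\in L^2$ for some $\sigma>0$. The incident wave travels downward and is given by
\[
E^{\rm inc}=f\bigl(t-c_1x+c_2(z-h_1)\bigr),\qquad c_1=\kappa_1\cos\theta,\quad c_2=\kappa_1\sin\theta,\quad0<\theta<\pi .
\]
After a reflection in $x$ we may and do assume $c_1\ge0$. The shifted field $U(x,z,t)=E(x,z,t+c_1x)$ is required to be periodic. It satisfies
\begin{equation}\label{UE}
\varepsilon\partial_t^2U=(\nabla-c_1e_1\partial_t)\cdot\bigl(a(\nabla-c_1e_1\partial_t)U\bigr)\quad\text{in }M\times\mathbb R,
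\end{equation}
and the incident wave becomes $U^{\rm inc}=f(t+c_2(z-h_1))$.

For a Hilbert space $X$, let $\mathcal C(X)$ be the class of $X$-valued distributions $V$ on $\mathbb R$ which vanish on some half-line $t<t_0$ and for which $e^{-\sigma t}V$ is tempered for some $\sigma$. We write $\breve V(s)=\int_{\mathbb R}e^{-st}V(t)\dd t$, where $s=s_1+\ii s_2$. By \cite[Theorem 43.1]{Treves} and a translation, these transforms are exactly the holomorphic functions on a right half-plane which obey a bound
\[
\|\breve V(s)\|_X\le C(1+|s|)^Ce^{Cs_1}.
\]
If the bound holds without the exponential factor, then $V$ vanishes for $t<0$.

Let $\mathcal H$ be the space of $v\in H^1_{\rm loc}(M)$ with finite norm $(\|\nabla v\|_{L^2(M)}^2+\|v\|_{L^2(\Omega)}^2)^{1/2}$. Let $\chi(z)$ be smooth, zero for $z\le h_1$, and one for large $z$. We call a solution $U$ of \eqref{UE} a \emph{causal solution} if
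\[
U-\chi U^{\rm inc}\in\mathcal C(\mathcal H).
\]
Thus the field equals the incident wave in the distant past and grows at most exponentially. The starting time $t_0$ is not prescribed.

Put $L_s=-\nabla\cdot a\nabla+s^2\varepsilon$. For $s_1>0$, we say that $u\in H^1_{\rm loc}(M)$ is a \emph{solution of amplitude $A$} if
\begin{equation}\label{SE}
L_s(e^{-sc_1x}u)=0\quad\text{in }\mathbb R^2,\qquad u-A\chi e^{sc_2(z-h_1)}\in\mathcal H .
\end{equation}
If $U$ is a causal solution, then $\breve U(s)$ is a solution of amplitude $\breve f(s)$ for large $s_1$.

\subsection{The critical slowness}

Consider the set of $\kappa\ge0$ for which \eqref{EIK} has a Lipschitz solution $\phi$ on $M$. It is an interval, since $(\kappa,\phi)$ may be multiplied by any number in $[0,1]$. It is closed, by the Arzel\`a--Ascoli theorem and the convexity of the constraint. Taking $\phi=0$ gives a lower bound for its endpoint $\kappa_*$, and averaging over $x$ in $\Omega_j$ gives an upper bound:
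\[
\operatorname*{ess\,inf}\sqrt{\varepsilon\mu}\le\kappa_*\le\min\{\kappa_1,\kappa_2\}.
\]
For continuous media, $\kappa_*\Lambda$ is the dual expression, in the sense of \cite{Federer}, for the least optical length of a loop around $M$. We shall not need this interpretation. Three examples show how $\kappa_*$ behaves.

(i) If the medium depends on $z$ only, averaging over $x$ gives $\kappa_*=\operatorname*{ess\,inf}\sqrt{\varepsilon\mu}$.

(ii) If $\kappa_1=\kappa_2$ and $\sqrt{\varepsilon\mu}=n(x)$ in $\Omega$, then $\kappa_*=\Lambda^{-1}\int_0^\Lambda\min\{n,\kappa_1\}\dd x$. Indeed, \eqref{EIK} on the two sides of $\Gamma_1$ implies $\kappa+\partial_x\phi\le\min\{n,\kappa_1\}$ on $\Gamma_1$, and equality is attained by a function of $x$ alone.

(iii) Suppose that the medium differs from the upper one only in a disc of radius $2r$, centered at the origin and contained in $\Omega$. Assume that $\sqrt{\varepsilon\mu}\ge3\kappa_1$ in the annulus between the radii $r$ and $2r$. Then $\kappa_*=\kappa_1$, whatever the material of the core. To see this, take $\kappa_1x+\phi=\kappa_1x\zeta$, where $\zeta$ is radial and rises linearly from $0$ to $1$ across the annulus.

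\begin{lemm}\label{GA}
If $c_1\le\kappa_*$, there is a Lipschitz function $\phi$ on $M$, zero for large $z$ and constant for large $-z$, such that
\[
p:=c_1e_1+\nabla\phi,\qquad m:=\varepsilon-a|p|^2\ge0\quad\text{a.e.}
\]
If $c_1<\kappa_*$, it can be chosen so that $m$ has a positive lower bound.
\end{lemm}

\begin{proof}
Let $(\kappa,\phi)$ satisfy \eqref{EIK} with $\kappa<\kappa_1$. Put $b=K:=\max_{\overline\Omega}|\phi|$ in $\overline\Omega$ and $b=(K-(\kappa_j^2-\kappa^2)^{1/2}|z-h_j|)_+$ in $\Omega_j$. Replace $\phi$ by $\max\{-b,\min\{\phi,b\}\}$. Nothing changes in $\Omega$. In $\Omega_j$ the new gradient is a.e.\ one of $\nabla\phi$ and $\pm\nabla b$, so \eqref{EIK} persists. If $\kappa<\kappa_j$, the new function vanishes far out in $\Omega_j$. If $\kappa=\kappa_2$, then $|\nabla\phi|^2\le-2\kappa\partial_x\phi$ in $\Omega_2$, and integration in $x$ shows that $\phi$ is constant there.

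The first assertion is the case $\kappa=c_1$. For the second, take $c_1<\kappa<\kappa_*$ and multiply $\phi$ by $c_1/\kappa$, which gives $m\ge(1-c_1^2/\kappa^2)\varepsilon$.
\end{proof}

When $c_1\le\kappa_*$ we fix such a $\phi$; under \eqref{GLH} we take $\phi=0$. We enlarge $\Omega$ so that $\phi=0$ in $\Omega_1$ and $\phi$ is constant in $\Omega_2$. This changes the problem only by a translation of time. Define
\[
W(x,z,t)=U(x,z,t+\phi(x,z)),\qquad\text{that is,}\quad\breve W=e^{s\phi}\breve U .
\]
Multiplication by $e^{\pm s\phi}$ has norm at most $C(1+|s|)e^{Cs_1}$ on $\mathcal H$, so this change of variables preserves $\mathcal C(\mathcal H)$. It turns \eqref{UE} into
\begin{equation}\label{WE}
m\partial_t^2W=\nabla\cdot(a\nabla W)-ap\cdot\nabla\partial_tW-\nabla\cdot(ap\,\partial_tW).
\end{equation}

\subsection{Transparent boundary condition}

Write $u=\sum_nu_n(z)e^{\ii\alpha_nx}$ with $\alpha_n=2\pi n/\Lambda$. In $\Omega_j$, equation \eqref{SE} reads $u_n''=(\beta_j^{(n)})^2u_n$, where
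\begin{equation}\label{BE}
(\beta_j^{(n)})^2=(\kappa_j^2-c_1^2)s^2+\alpha_n^2+2\ii c_1\alpha_ns .
\end{equation}
If $c_1\le\kappa_j$, we set $d_j=(\kappa_j^2-c_1^2)^{1/2}$ and $\beta_j^{(0)}=d_js$. In particular $d_1=c_2>0$. The identity in the next lemma is the one behind \cite[Lemma 2.3]{GL}, with the opposite sign convention.

\begin{lemm}\label{PA}
Let $c_1\le\kappa_j$, $s_1>0$, and $(n,d_j)\ne(0,0)$. Then \eqref{BE} has a root $\beta=\beta_j^{(n)}$ with $\re\beta>0$. It is holomorphic in $s$ and satisfies
\[
\re(\bar s\beta)=s_1\,\frac{|\beta|^2+\alpha_n^2+d_j^2|s|^2}{2\re\beta}.
\]
\end{lemm}

\begin{proof}
We have $\re(\bar s\beta^2)=s_1(d_j^2|s|^2+\alpha_n^2)>0$. Hence $\beta^2\notin(-\infty,0]$, and we take the principal root. The identity follows from $2\beta\re\beta=|\beta|^2+\beta^2$.
\end{proof}

For $c_1\le\kappa_2$, a solution of amplitude $A$ therefore has the Rayleigh expansions
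\begin{equation}\label{RE}
u=\begin{cases}
Ae^{sc_2(z-h_1)}+\sum_nr_ne^{\ii\alpha_nx-\beta_1^{(n)}(z-h_1)}&\text{in }\Omega_1,\\[2pt]
\sum_n\tau_ne^{\ii\alpha_nx+\beta_2^{(n)}(z-h_2)}&\text{in }\Omega_2 .
\end{cases}
\end{equation}
With $\mathscr B_ju=-\sum_n\beta_j^{(n)}u_n(h_j)e^{\ii\alpha_nx}$, they give the TBC
\begin{equation}\label{TBC}
\partial_zu=\mathscr B_1u+2c_2sA\quad\text{on }\Gamma_1,\qquad-\partial_zu=\mathscr B_2u\quad\text{on }\Gamma_2,
\end{equation}
where the derivatives are taken from outside $\Omega$. Thus the datum in \eqref{GL1} and \eqref{GL2} is $\rho=2c_2f'$.

\section{The reduced problem}\label{RP}

Throughout this section $c_1\le\kappa_*$. The constants implied by $\lesssim$ depend only on $\Lambda$, $h_1-h_2$, $\theta$, and the upper and lower bounds of $\varepsilon$ and $\mu$. We set
\[
Y_j=a_jd_j,\qquad\gamma=\frac{2Y_1}{Y_1+Y_2}.
\]
Here $Y_1>0$ and $Y_2\ge0$, and $\gamma$ is the Fresnel transmission coefficient of a flat interface between the two outer media.

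\subsection{Well-posedness in the $s$-domain}

For $D\subset M$, define
\begin{align*}
\mathfrak b_D(w,v)&=\int_D\bigl[a\nabla w\cdot\nabla\bar v+s\,ap\cdot(\bar v\nabla w-w\nabla\bar v)+s^2mw\bar v\bigr]\dd x\dd z,\\
\mathfrak a(w,v)&=\mathfrak b_\Omega(w,v)+\Lambda\sum_{j=1}^2a_j\sum_n\beta_j^{(n)}w_n(h_j)\overline{v_n(h_j)} .
\end{align*}
By \eqref{WE} and \eqref{TBC}, the variational problem for $w=e^{s\phi}u$, when $u$ has amplitude one, is
\begin{equation}\label{VP}
\mathfrak a(w,v)=2\Lambda Y_1s\,\overline{v_0(h_1)}\qquad\text{for all }v\in H^1(\Omega).
\end{equation}
A solution of \eqref{VP} is extended to $M$ by \eqref{RE}. We denote the two series in \eqref{RE} by $w^{\rm sc}$.

\begin{theo}\label{SD}
For $s_1>0$, problem \eqref{VP} has a unique solution $w=w(s)$. It is holomorphic in $s$, and
\begin{equation}\label{SB}
|w_0(h_1)|\le2,\qquad\|\nabla w\|_{L^2(\Omega)}^2+\|\nabla w^{\rm sc}\|_{L^2(\Omega_1\cup\Omega_2)}^2\lesssim s_1^{-1}|s|^2 .
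\end{equation}
The only solution of amplitude $A$ is $Ae^{-s\phi}w$.
\end{theo}

\begin{proof}
The form $\mathfrak a$ is bounded by the trace theorem, since $|\beta_j^{(n)}|\lesssim|s|+|n|$, and it is holomorphic in $s$. As $\bar v\nabla v-v\nabla\bar v$ is purely imaginary,
\[
\re\bigl(\bar s\,\mathfrak a(v,v)\bigr)=s_1\int_\Omega\bigl(a|\nabla v|^2+|s|^2m|v|^2\bigr)+\Lambda\sum_{j,n}a_j\re(\bar s\beta_j^{(n)})|v_n(h_j)|^2 .
\]
All terms are nonnegative, and the one with $j=1$, $n=0$ equals $\Lambda Y_1|s|^2|v_0(h_1)|^2$. By the Poincar\'e inequality the form is coercive, even if $m$ vanishes. The Lax--Milgram lemma gives a unique solution, which is holomorphic in $s$.

For $v=w$, the displayed quantity is at most $2\Lambda Y_1|s|^2|w_0(h_1)|$. Hence $|w_0(h_1)|\le2$, and the whole quantity is $\lesssim|s|^2$. A nonconstant exterior mode with coefficient one has Dirichlet integral $\Lambda(|\beta|^2+\alpha_n^2)/(2\re\beta)$, which is at most $\Lambda s_1^{-1}\re(\bar s\beta)$ by Lemma \ref{PA}. The Rayleigh coefficients are the numbers $w_n(h_j)$, except that $r_0=w_0(h_1)-1$. This proves \eqref{SB}. In particular the extension satisfies the second condition in \eqref{SE}, so \eqref{SE} and \eqref{VP} are equivalent.
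\end{proof}

\subsection{Well-posedness in the time domain}

\begin{theo}\label{WP}
Let $c_1\le\kappa_*$. Every pulse $f$ has exactly one causal solution. The corresponding field $W$ vanishes in $\Omega$ for $t\le0$, and
\[
W\in C(\mathbb R;H^1(\Omega)),\qquad m^{1/2}\partial_tW\in C(\mathbb R;L^2(\Omega)).
\]
For every $t>0$,
\begin{align}
\int_\Omega\bigl(m|\partial_tW|^2+\mu^{-1}|\nabla W|^2\bigr)\dd x\dd z&\le2\Lambda Y_1\|f'\|_{L^2(0,t)}^2,\label{E1}\\
\|W(\cdot,t)-\gamma f(t)\|_{H^1(\Omega)}&\lesssim\|f'\|_{L^2(0,t)} .\label{E2}
\end{align}
The constant in \eqref{E1} cannot be decreased.
\end{theo}

\begin{proof}
By Theorem \ref{SD}, a causal solution must satisfy $\breve W=\breve fw$. By \eqref{SB} and the characterization of $\mathcal C(\mathcal H)$, this formula does define a causal solution. It is real because $w(\bar s)=\overline{w(s)}$.

Assume first that $f\in C_c^\infty(0,\infty)$, and write $v^\perp=v-v_0(z)$. By \eqref{SB} and the rapid decay of $\breve f$, the functions $W$ and $W^\perp$ are smooth in $t$ with values in $H^1(\Omega)$ and $H^1(\Omega_j)$, respectively, and vanish for $t\le0$. For $v\in H^1_{\rm loc}(M)$ with $v^\perp\in H^1(M)$, integration by parts in $\Omega_j$ shows that the terms of $\mathfrak a(w,v)$ on $\Gamma_j$ with $n\ne0$ add up to $\mathfrak b_{\Omega_j}(w^\perp,v^\perp)$. We multiply \eqref{VP} by $\breve f$ and invert the transform. For real $v$ this gives
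\begin{equation}\label{TV}
B_\Omega(W,v)+\sum_jB_{\Omega_j}(W^\perp,v^\perp)+\Lambda\sum_jY_jy_j'\,v_0(h_j)=2\Lambda Y_1f'\,v_0(h_1),
\end{equation}
where $y_j(t)=W_0(h_j,t)$ and
\[
B_D(W,v)=\int_D\bigl[a\nabla W\cdot\nabla v+ap\cdot(v\nabla\partial_tW-\partial_tW\nabla v)+mv\,\partial_t^2W\bigr].
\]
Let $e(t)$ be the left side of \eqref{E1}, and let $e^\perp(t)\ge0$ be the same integral for $W^\perp$ over $\Omega_1\cup\Omega_2$. The choice $v=\partial_tW$ in \eqref{TV} yields
\[
\tfrac12(e+e^\perp)'+\Lambda Y_1(y_1'-f')^2+\Lambda Y_2(y_2')^2=\Lambda Y_1(f')^2,
\]
and \eqref{E1} follows. Next take $v=1$ and integrate in time. We obtain
\[
\Lambda\sum_jY_j(y_j-\gamma f)=-\int_\Omega(m\partial_tW+ap\cdot\nabla W).
\]
The right side is $\lesssim e^{1/2}$ in absolute value. Thus a weighted boundary mean of $W-\gamma f$ is bounded by $Ce^{1/2}$, and the Poincar\'e inequality gives \eqref{E2}.

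A general pulse is a limit of functions in $C_c^\infty(0,\infty)$ in the norm $\|e^{-\sigma t}f\|_{H^1}$. The solutions converge as distributions by \eqref{SB}. By \eqref{E1} and \eqref{E2}, they converge locally uniformly in time in the stated spaces. This proves the continuity and the estimates.

Finally, in a homogeneous medium $W=U^{\rm inc}$ and $m=a_1c_2^2$, and \eqref{E1} is an equality for $t\le c_2(h_1-h_2)$.
\end{proof}

If $c_1<\kappa_*$, Lemma \ref{GA} gives $W\in C^1(\mathbb R;L^2(\Omega))$ as well. Under \eqref{GLH} we have $W=U$, and the theorem gives
\[
\|U\|_{L^\infty(0,T;H^1(\Omega))}\lesssim\|\rho\|_{L^1(0,T)}+\|\rho\|_{L^2(0,T)}
\]
with a constant independent of $T$. To compare this with \eqref{GL1}, note that $\|\rho\|_{L^2}^2\le\|\rho\|_{L^1}\|\rho'\|_{L^1}$ when $\rho(0)=0$.

\subsection{A priori estimates}

We now estimate the time integral of the local energy. Let $X=H^1(\Omega)\times L^2(\Omega)$, and put
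\[
Z(t)=\bigl(W-\gamma f,\;m^{1/2}\partial_tW\bigr),\qquad k=\frac{w-\gamma}{s},\qquad K(s)=(k,\;m^{1/2}w).
\]
Then $\breve Z(s)=s\breve f(s)K(s)$, and Theorem \ref{WP} says that $\|Z(t)\|_X\lesssim\|f'\|_{L^2(0,t)}$. Resonances can make $K$ very large near the imaginary axis, but its averages are always moderate.

\begin{lemm}\label{AV}
For $0<s_1\le1\le\lambda$, we have
\[
\|K(s)\|_X^2\lesssim s_1^{-1},\qquad\int_{-\lambda}^\lambda\|K(s_1+\ii s_2)\|_X^2\dd s_2\lesssim\lambda^2 .
\]
\end{lemm}

\begin{proof}
Let $\ell$ be a bounded linear functional on $X$. The map $f'\mapsto\ell(Z)$ is causal, commutes with delays, and has norm $\lesssim\|\ell\|$ from $L^2$ to $L^\infty$. By the Riesz theorem it is the convolution with a function whose $L^2(0,\infty)$ norm is $\lesssim\|\ell\|$. The Laplace transform of this function is $\ell(K)$. The Cauchy--Schwarz inequality and Plancherel's theorem give
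\begin{equation}\label{HA}
|\ell(K(s))|^2\lesssim s_1^{-1}\|\ell\|^2,\qquad\int_{\mathbb R}|\ell(K(s))|^2\dd s_2\lesssim\|\ell\|^2 .
\end{equation}
This proves the first assertion.

Let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\Omega)$, and put $G_1=mw$, $G_2=ap\cdot\nabla k$. Insert $w=\gamma+sk$ in \eqref{VP} and divide by $s$. The result is
\begin{multline*}
\int_\Omega\bigl[a\nabla k\cdot\nabla\bar v+s(G_1+G_2)\bar v-sk\,ap\cdot\nabla\bar v\bigr]+\Lambda\sum_{j,n}a_j\beta_j^{(n)}k_n(h_j)\overline{v_n(h_j)}\\
=\gamma\int_\Omega ap\cdot\nabla\bar v+\Lambda\gamma Y_2\bigl(\overline{v_0(h_1)}-\overline{v_0(h_2)}\bigr).
\end{multline*}
For $v=1$ it reads $\Lambda\sum_jY_jk_0(h_j)=-\int_\Omega(G_1+G_2)$, so $\|K\|_X\lesssim\|\nabla k\|+\|m^{1/2}w\|$. For $v=k$, its real part and the inequality $\re\beta_j^{(n)}\ge0$ give
\[
\|\nabla k\|^2\lesssim\|\nabla k\|+|s|\,|(G_1,k)|+|s|\,|(G_2,k)| .
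\]
Moreover, $\|m^{1/2}w\|^2=\gamma\int_\Omega mw+\bar s(G_1,k)$. Together these yield
\begin{equation}\label{CA}
\|K\|_X^2\lesssim1+|s|\,|(G_1,k)|+|s|\,|(G_2,k)| .
\end{equation}

Let $\varphi_l$ be an orthonormal basis of Neumann eigenfunctions of $1-\Delta$ on the flat cylinder $\Omega$, with eigenvalues $\lambda_l^2$. The number of $\lambda_l\le\lambda$ is $\lesssim\lambda^2$, and so $\sum_{\lambda_l\le\lambda}\lambda_l^{-1}\lesssim\lambda$. For $|s_2|\le\lambda$ and $L\ge1$,
\[
|s|\,|(G_i,k)|\le2\lambda\sum_{\lambda_l\le L\lambda}|(G_i,\varphi_l)|\,|(k,\varphi_l)|+\frac2L\|G_i\|\,\|k\|_{H^1(\Omega)} .
\]
Fix $L$ so large that the last term is absorbed by the left side of \eqref{CA}. As functionals of $K$, the coefficients $(G_i,\varphi_l)$ have norm $\lesssim1$, while $(k,\varphi_l)$ has norm $\lambda_l^{-1}$. Hence \eqref{HA} gives
\[
\int_{-\lambda}^\lambda\|K\|_X^2\dd s_2\lesssim\lambda+\lambda\sum_{\lambda_l\le L\lambda}\lambda_l^{-1}\lesssim\lambda^2 .\qedhere
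\]
\end{proof}

\begin{theo}\label{AP}
Let $c_1\le\kappa_*$ and let $f$ be a pulse.
\begin{enumerate}
\item If $f'\in W^{1,1}(0,T)$ and $f'(0)=0$, then
\begin{equation}\label{A1}
\int_0^T\|Z(t)\|_X^2\dd t\lesssim\log(2+T)\,\|f'\|_{W^{1,1}(0,T)}^2 .
\end{equation}
\item If $f'\in L^2(\mathbb R)$ and $|s\breve f(s)|\le Q(1+|s|)^{-1-\nu}$ for $s_1>0$, where $0<\nu\le1$, then
\begin{equation}\label{A2}
\int_0^\infty\|Z(t)\|_X^2\dd t\lesssim\nu^{-1}Q^2 .
\end{equation}
In particular, this integral is $\lesssim\|f'\|_{W^{2,1}(\mathbb R)}^2$.
\item If $f'\in L^2(\mathbb R)$, then $\|Z(t)\|_X\to0$ as $t\to\infty$.
\end{enumerate}
\end{theo}

\begin{proof}
If $f'\in L^2$, then for every $s_1>0$,
\begin{equation}\label{PL}
\int_0^\infty e^{-2s_1t}\|Z\|_X^2\dd t=\frac1{2\pi}\int_{\mathbb R}|s\breve f(s)|^2\|K(s)\|_X^2\dd s_2 .
\end{equation}
Split the last integral into $|s_2|\le1$ and the blocks $2^{i-1}<|s_2|\le2^i$. Under the hypothesis of (2), Lemma \ref{AV} bounds the $i$th block by $CQ^22^{-2i\nu}$. Summing and letting $s_1\to0$ proves \eqref{A2}.

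For (1), replace $f'$ by zero for $t>T$, which does not change $Z$ on $[0,T]$. Then $(1+|s|)|s\breve f(s)|\lesssim\|f'\|_{W^{1,1}(0,T)}=:Q$. Take $s_1=(1+T)^{-1}$. Each of the $O(\log(2+T))$ blocks which meet $|s_2|\le1+T$ contributes $\lesssim Q^2$. By the pointwise bound in Lemma \ref{AV}, the remaining frequencies contribute $\lesssim Q^2(1+T)\int_{1+T}^\infty s_2^{-2}\dd s_2=Q^2$.

For (3), suppose first that $f'\in C_c^\infty(0,\infty)$. Applying (2) to the pulses $f$ and $f'$, we find $Z\in H^1(0,\infty;X)$, so $Z(t)\to0$. The general case follows by density and the uniform bound of Theorem \ref{WP}.
\end{proof}

The logarithm in \eqref{A1} cannot be replaced by a constant, and there is no analogue of \eqref{A2} for $\nu=0$. The example is an application of Fermi's golden rule: we perturb a slab so that many of its guided modes leak only into the zeroth diffraction order.

\begin{prop}\label{SH}
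Let $\theta=\pi/2$, $\Lambda=2\pi$, $h_1=-h_2=3$, $\mu=1$, and $\varepsilon_1=\varepsilon_2=1$. For every integer $N\ge2$, there are a permittivity with $1/2\le\varepsilon\le4$ and a pulse with $\|f'\|_{W^{1,1}(\mathbb R)}\le3$ such that
\[
\int_0^\infty\|\partial_tU\|_{L^2(\Omega)}^2\dd t\gtrsim\log N .
\]
\end{prop}

\begin{proof}
We take $\phi=0$ and work with functions which are even in $x$. The implied constants are absolute.

\emph{The slab.} Let $\varepsilon^0=4$ for $|z|<d$ and $\varepsilon^0=1$ elsewhere. Its guided modes have the form $\psi_{nl}=y(z)\cos nx$, with $y$ real and proportional to $e^{-\zeta|z|}$ on each side of the slab. Their frequencies $\omega=\omega_{nl}\in(n/2,n)$ are determined by
\[
\xi d=\arctan(\zeta/\xi)+l\pi/2,\qquad\xi=(4\omega^2-n^2)^{1/2},\quad\zeta=(n^2-\omega^2)^{1/2},
\]
where $n\ge1$ and $l\ge0$. Each $\omega_{nl}$ is a strictly decreasing analytic function of $d>l\pi/(2\sqrt3n)$ and tends to $n/2$ as $d\to\infty$. Branches with the same $n$ never meet. We may therefore fix $d\in(1,2)$, outside a countable set, so that the $\omega_{nl}$ are distinct nonintegers and the $\zeta_{nl}$ are distinct.

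Let $\mathcal J=\{(n,l):2(l+1)\le n\le N\}$. For these modes $\xi<n$, so $\zeta>1$ and $1<\omega_{nl}<N$. Also $\sum_{\mathcal J}\omega_{nl}^{-2}\gtrsim\log N$. We normalize $\|\psi_{nl}\|_{L^2(\Omega)}=1$; then $\|\psi_{nl}\|_{L^2(M)}\lesssim1$.

\emph{The perturbation.} Choose a smooth real function $b$, even in $x$ and compactly supported in $2<z<3$, such that
\begin{equation}\label{MO}
\int_\Omega b\,\psi_{nl}\cos(n'x)\,e^{\ii z(\omega_{nl}^2-n'^2)^{1/2}}=\begin{cases}1,&n'=0,\\0,&0<n'<\omega_{nl},\end{cases}
\end{equation}
for all $(n,l)\in\mathcal J$ and all such integers $n'$. This is possible because the functions multiplying $b$, together with their conjugates, have distinct exponents in $z$ and so are linearly independent. Put $\varepsilon=\varepsilon^0+\delta b$ with $\delta>0$ small.

\emph{One resonance.} Fix a mode $\psi$ from $\mathcal J$, with frequency $\omega_*$. The form $\mathfrak a$ at $s=\ii\omega$ continues analytically to $(\omega,\delta)$ near $(\omega_*,0)$. At that point it defines a Fredholm operator of index zero, whose kernel and cokernel are spanned by $\psi$. Hence, near that point, the form is invertible on $H'=\{v\in H^1(\Omega):v\text{ even},\ (v,\psi)=0\}$. Define $\psi',w'\in H'$ by
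\[
\mathfrak a(\psi+\psi',v)=0,\qquad\mathfrak a(w',v)=2\Lambda\ii\omega\,\overline{v_0(3)}\qquad(v\in H'),
\]
and set $D=\mathfrak a(\psi+\psi',\psi)$, $P=-\mathfrak a(w',\psi)$. These objects are analytic in $(\omega,\delta)$. Where $D\ne0$, the solution of \eqref{VP} is $w=w'+(P/D)(\psi+\psi')$, so $\|w\|_{L^2(\Omega)}\ge|P/D|$.

For $\delta=0$ the Fourier modes decouple. Thus $P=0$, and above the slab $w'=e^{\ii\omega(z-3)}+r_0e^{-\ii\omega(z-3)}$. The reflection coefficient of a slab of index $2$ satisfies $|r_0|\le3/5$. At $(\omega_*,0)$ we have $\psi'=0$, $D=0$, and, by \eqref{MO},
\[
|\partial_\delta P|=\omega_*^2\Bigl|\int_\Omega bw'\psi\Bigr|\ge\tfrac25\omega_*^2,\qquad\partial_\omega D=-2\omega_*\int_M\varepsilon^0\psi^2 .
\]
For real $\omega$, the identity $D=\mathfrak a(\psi+\psi',\psi+\psi')$ gives
\[
\im D=\Lambda\sum_{j=1}^2\sum_{|n'|<\omega}(\omega^2-n'^2)^{1/2}|\psi'_{n'}(h_j)|^2 .
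\]
The coefficients $\psi'_{n'}(h_j)$ in this sum vanish for $\delta=0$. Their $\delta$-derivatives at $(\omega_*,0)$ are the boundary values of the outgoing solutions of
\[
-y''+(n'^2-\omega_*^2\varepsilon^0)y=\omega_*^2(b\psi)_{n'} .
\]
For $n'\ne0$, condition \eqref{MO} says that the source is orthogonal to all homogeneous solutions, so $y$ is compactly supported in $(2,3)$. For $n'=0$, Green's formula expresses $2\ii\omega_*y(\pm3)$ as the integral of the source against a scattering solution of the slab with unit incident amplitude. So $|y(\pm3)|\lesssim\omega_*$ by \eqref{MO}. In a sufficiently small real neighborhood of $(\omega_*,0)$ we conclude that
\[
|P|\gtrsim\omega_*^2\delta,\qquad|\im D|\lesssim\omega_*^3\delta^2,\qquad|\partial_\omega D|\lesssim\omega_* .
\]
By the implicit function theorem, $\re D$ vanishes at a frequency $\omega(\delta)$ tending to $\omega_*$. On the interval $I=\{|\omega-\omega(\delta)|\le\omega_*^2\delta^2\}$ we have $|D|\lesssim\omega_*^3\delta^2$, and the zeros of $D$ are isolated. Therefore $\int_I\|w(\ii\omega)\|_{L^2(\Omega)}^2\dd\omega\gtrsim1$.

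\emph{Summation.} Take $\delta$ so small that this holds for every mode in $\mathcal J$, with disjoint intervals in $(1,N)$. Let $f'(t)=e^{-t}-e^{-Nt}$ for $t>0$. Its Laplace transform has modulus $\gtrsim\omega^{-1}$ at $s=\ii\omega$ for $1\le\omega\le N$. Plancherel's theorem and Fatou's lemma, as $s_1\to0$, give $\int_0^\infty\|\partial_tU\|_{L^2(\Omega)}^2\dd t\gtrsim\sum_{\mathcal J}\omega_{nl}^{-2}\gtrsim\log N$.
\end{proof}

\section{The supercritical problem}\label{SP}

We now prove that the condition $c_1\le\kappa_*$ is necessary. In this section $c_1>0$ is otherwise arbitrary, and the time shift $\phi$ is not used.

We need two standard tools. The first is the theory of divergence-form elliptic equations with measurable coefficients: weak solutions obey interior H\"older estimates, and solutions of $L_sv=0$ with $s>0$ obey the weak and strong maximum principles \cite[Chapter 8]{GT}. The second is the Sto\"{\i}low factorization \cite[Section 5.5]{AIM}: a continuous nonconstant map $\Phi\in H^1_{\rm loc}$ from a disc to $\mathbb C$ which satisfies $|D\Phi|^2\le C\det D\Phi$ a.e.\ is a holomorphic function composed with an orientation-preserving homeomorphism. Such a map is open, its fibers are discrete, and its zeros have positive degree.

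\subsection{The phase in the $s$-domain}

Let $s>0$ be real. For $n\ne0$ the right side of \eqref{BE} is not real, so there is a root with $\re\beta_j^{(n)}>0$ even if $c_1>\kappa_2$. The formula $2(\re\beta)^2=|\beta^2|+\re\beta^2$ shows that $\re\beta_j^{(n)}$ increases strictly with $|n|$, and it is asymptotic to $|\alpha_n|$. The expansions \eqref{RE} remain valid. If $c_1>\kappa_2$, they hold with $\tau_0=0$, since $u_0$ is then a trigonometric function in $\Omega_2$ with square integrable derivative.

We first construct a positive periodic solution of $L_sg=0$. Let $\chi_j(z)$ be a smooth cutoff which is supported in $\Omega_j$ and equals one far out in $\Omega_j$. The Lax--Milgram lemma gives a unique solution with
\[
g-\sum_j\chi_je^{s\kappa_j|z-h_j|}\in H^1(M).
\]
It depends continuously on $s$ in $H^1_{\rm loc}$. By Fourier expansion,
\begin{equation}\label{GAS}
g=e^{s\kappa_j|z-h_j|}(1+o(1)),\qquad\partial_zg/g\to\pm s\kappa_j\qquad(z\to\pm\infty),
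\end{equation}
uniformly in $x$. The maximum principles show that $g>0$.

Let $u$ be a real solution of \eqref{SE}, and put $v=e^{-sc_1x}u$. The field $a(g\nabla v-v\nabla g)$ is divergence free. If $J$ denotes the counterclockwise rotation by $\pi/2$, there is thus a function $\tilde v\in H^1_{\rm loc}(\mathbb R^2)$ with
\begin{equation}\label{SF}
\nabla\tilde v=aJ(g\nabla v-v\nabla g)=ag^2J\nabla(v/g).
\end{equation}
Translation by one period multiplies the right side by $e^{-sc_1\Lambda}\ne1$. Hence exactly one choice of the additive constant makes $e^{sc_1x}\tilde v$ periodic, and we make this choice. The function $\tilde v$ is continuous, since $\nabla\cdot(a^{-1}g^{-2}\nabla\tilde v)=0$. Define
\[
F=v+\ii\tilde v/g .
\]

\begin{lemm}\label{PH}
Let $s>0$, and let $u\not\equiv0$ be a real solution of \eqref{SE}, with any amplitude $A\in\mathbb R$. Then $\tau_0\ne0$, so that $c_1\le\kappa_2$, and $F$ has no zeros. Every continuous argument $\vartheta$ of $F$ is periodic in $x$ and satisfies
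\begin{equation}\label{MP}
\max_{|z|\le R}|\vartheta|\le\max_{|z|=R}|\vartheta|+\pi\qquad\text{for all }R>0 .
\end{equation}
\end{lemm}

\begin{proof}
Put $\Phi=v/g+\ii\tilde v$. By \eqref{SF},
\[
|D\Phi|^2=\bigl(ag^2+(ag^2)^{-1}\bigr)\det D\Phi .
\]
The map $\Phi$ is not constant, because $e^{sc_1x}\Phi$ is periodic and not identically zero. So the Sto\"{\i}low factorization applies on every large disc. In particular $u$ does not vanish on an open set, since $\Phi$ would be locally constant there. The maps $F$ and $\Phi$ have the same zeros, and elsewhere
\begin{equation}\label{FP}
\re(F\overline\Phi)=(v^2+\tilde v^2)/g>0 .
\end{equation}

We compute the winding number of the closed curve $x\mapsto e^{sc_1x}F(x,z)$, $0\le x\le\Lambda$, for large $|z|$. Neither expansion in \eqref{RE} vanishes identically, so each has a dominant term. As $|z|\to\infty$ in $\Omega_j$,
\[
u=\re\bigl(Ce^{\ii\alpha_nx+\beta z}\bigr)+o(e^{z\re\beta}),\qquad C\ne0,\quad n=n_j\ge0 .
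\]
This holds uniformly in $x$ and may be differentiated in $z$. If $n=0$, then $C$ and $\beta$ are real. In that case $\re F$ has constant sign for large $|z|$ in $\Omega_j$, and the winding number is zero.

Suppose that $n\ge1$. Then $\re\beta<0$ for $j=1$, and $\re\beta>0$ for $j=2$. Put $\zeta=sc_1-\ii\alpha_n$, and let $\lambda=\pm s\kappa_j$ be the limit in \eqref{GAS}. Since $\tilde v\to0$ as $x\to+\infty$, equation \eqref{SF} gives
\[
\tilde v(x,z)=a_j\int_x^\infty(g\,\partial_zv-v\,\partial_zg)(x',z)\dd x' .
\]
With $\Xi=Ce^{\ii\alpha_nx+\ii z\im\beta}$ and $\varrho=(\beta-\lambda)/\zeta$, it follows that
\begin{equation}\label{EL}
e^{sc_1x-z\re\beta}F=\re\Xi+\ii a_j\re(\varrho\,\Xi)+o(1).
\end{equation}
The main term is a real-linear function of $\Xi$ with determinant $-a_j\im\varrho$. Equation \eqref{BE} says that $\beta^2+\zeta^2=\lambda^2$. This implies $\varrho-\varrho^{-1}=2\beta/\zeta$ and $\re\beta\,\im\beta=sc_1\alpha_n$. Therefore $\im\varrho$ has the sign of
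\[
\im(\beta\bar\zeta)=\alpha_n\Bigl(\re\beta+\frac{s^2c_1^2}{\re\beta}\Bigr),
\]
which is the sign of $\re\beta$. By \eqref{EL}, $F$ has no zeros for large $|z|$, and in all cases the winding number is $n_1$ at the top and $-n_2$ at the bottom.

By \eqref{FP}, the periodic map $e^{sc_1x}\Phi$ has the same winding numbers. The sum of the degrees of its zeros on $M$ is the bottom winding number minus the top one, namely $-n_1-n_2$. Every degree is positive. Hence there are no zeros and $n_1=n_2=0$. This shows that $\tau_0\ne0$ and that $\vartheta$ is periodic.

Finally, by \eqref{FP}, $\Phi$ has a continuous periodic argument $\Theta$ with $|\Theta-\vartheta|<\pi/2$. Since $\Phi$ is open, $\Theta$ has no local extrema. This proves \eqref{MP}.
\end{proof}

The next lemma shows that a phase of size $o(s)$ produces a solution of the eikonal inequality.

\begin{lemm}\label{LI}
Suppose that, for a sequence of real $s\to\infty$, there are real solutions $u\not\equiv0$ of \eqref{SE} whose phases satisfy $\sup_M|\vartheta|=o(s)$. Then $c_1\le\kappa_*$.
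\end{lemm}

\begin{proof}
Constants in this proof do not depend on $s$. Put $q=\nabla\log g$, and let $\varphi\in C_c^\infty(\mathbb R^2)$ be real. Testing $L_sg=0$ with $\varphi^2/g$ gives
\[
\int a\varphi^2|q|^2=s^2\int\varepsilon\varphi^2+2\int a\varphi\,q\cdot\nabla\varphi .
\]
Hence $\|\varphi q\|_{L^2}=O(s)$, and then
\begin{equation}\label{QL}
s^{-2}\int a\varphi^2|q|^2\longrightarrow\int\varepsilon\varphi^2 .
\end{equation}

Identify vectors with complex numbers, so that $J$ is multiplication by $\ii$. For $\eta=\tilde v/g$, equation \eqref{SF} reads $\nabla\eta+q\eta=\ii a(\nabla v-qv)$. Write $F=v+\ii\eta=e^{\ell+\ii\vartheta}$. Here $\ell,\vartheta\in H^1_{\rm loc}$, because $F$ is continuous and has no zeros. We obtain
\[
(\sin\vartheta-\ii a\cos\vartheta)\nabla\ell+(\cos\vartheta+\ii a\sin\vartheta)\nabla\vartheta=-(\sin\vartheta+\ii a\cos\vartheta)q .
\]
The coefficients of $\nabla\ell$ and $q$ have the same modulus. Therefore
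\begin{equation}\label{PR}
\nabla\ell+b(a,\vartheta)\nabla\vartheta=\hat q,\qquad|\hat q|=|q|,
\end{equation}
where
\[
b(a,\vartheta)=\frac{(1-a^2)\sin\vartheta\cos\vartheta+\ii a}{\sin^2\vartheta+a^2\cos^2\vartheta}.
\]
For $a$ between its two positive bounds, $b$ is bounded, is Lipschitz in $a$ uniformly in $\vartheta$, and satisfies $\im b\ge c>0$.

Take the Euclidean scalar product of \eqref{PR} with $\varphi^2J\nabla\vartheta$ and integrate. Since $\int\nabla\ell\cdot J\nabla(\varphi^2\vartheta)=0$, we find
\[
c\int\varphi^2|\nabla\vartheta|^2\le\int\varphi^2|q|\,|\nabla\vartheta|+2\int|\varphi\vartheta|\,|\nabla\ell|\,|\nabla\varphi| .
\]
By \eqref{PR}, $|\nabla\ell|\le C|\nabla\vartheta|+|q|$. Young's inequality now gives
\[
\|\varphi\nabla\vartheta\|_{L^2}\le C\bigl(\|\varphi q\|_{L^2}+\|\vartheta\nabla\varphi\|_{L^2}\bigr)=O(s).
\]
Thus $s^{-1}\nabla\vartheta$ and $s^{-1}\nabla\ell$ are bounded in $L^2_{\rm loc}$.

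We claim that $s^{-1}b(a,\vartheta)\nabla\vartheta\rightharpoonup0$ in $L^2_{\rm loc}$. If $a$ is replaced by a constant $a_0>0$, this expression becomes
\[
(\partial_x+\ii\partial_z)\Bigl(s^{-1}\int_0^\vartheta b(a_0,\tau)\dd\tau\Bigr),
\]
and the function in parentheses tends to zero uniformly. So the claim holds with a constant in place of $a$. Multiplication by a fixed indicator function preserves weak convergence, so it holds with any positive simple function in place of $a$. Uniform approximation of $a$ by simple functions, together with the bound on $s^{-1}\nabla\vartheta$, proves the claim.

The functions $-s^{-1}\ell-c_1x$ are periodic. After subtracting constants and passing to a subsequence, they converge weakly in $H^1_{\rm loc}(M)$ to a function $\phi$. By \eqref{PR} and the claim, $-s^{-1}\hat q\rightharpoonup c_1e_1+\nabla\phi$. Weak lower semicontinuity and \eqref{QL} give
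\[
\int a\varphi^2|c_1e_1+\nabla\phi|^2\le\int\varepsilon\varphi^2\qquad\text{for all real }\varphi\in C_c^\infty(\mathbb R^2).
\]
Hence $\phi$ is Lipschitz and satisfies \eqref{EIK} with $\kappa=c_1$.
\end{proof}

\subsection{Nonexistence in the time domain}

\begin{theo}\label{NE}
If $c_1>\kappa_*$, then no pulse $f\not\equiv0$ has a causal solution.
\end{theo}

\begin{proof}
Suppose that $c_1>0$ and that a pulse $f\not\equiv0$ has a causal solution $U$. We show that $c_1\le\kappa_*$. Taking the real part, we may assume that $U$ is real. Put $V=U-\chi U^{\rm inc}$. On some half-plane $s_1>\sigma>0$, the pair $(\breve f,\breve V)$ is holomorphic with values in $\mathbb C\times\mathcal H$, and $\breve f$ is bounded and not identically zero.

Fix a real $s_0>\sigma$ with $\breve f(s_0)\ne0$. Let $N(S)$ be the number of zeros of $\breve f$ in $[s_0,S]$, counted with multiplicity. By the Blaschke condition, the reciprocals of the zeros in $[s_0,\infty)$ have a finite sum. Consequently
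\begin{equation}\label{BL}
N(S)=o(S)\qquad(S\to\infty).
\end{equation}

Let $S>s_0$ with $\breve f(S)\ne0$. The pair $(\breve f,\breve V)$ has finitely many zeros in $[s_0,S]$. Divide it by the monic real polynomial having exactly these zeros, with their multiplicities. We obtain a holomorphic family $u(s)$ of solutions of \eqref{SE}, real and not identically zero for each $s\in[s_0,S]$. Its amplitude $A(s)$ has at most $N(S)$ zeros in this interval. Lemma \ref{PH} applies to each $u(s)$.

The functions $v$, $g$, and $\tilde v$ depend continuously on $s$ in $H^1_{\rm loc}$. By the interior H\"older estimates, they are jointly continuous in $(x,z,s)$. Hence $F$ has a continuous argument $\vartheta$ on the simply connected set $\mathbb R^2\times[s_0,S]$, and it is periodic in $x$. We estimate it at the two ends of $M$.

\emph{The lower end.} The coefficient $\tau_0(s)$ is continuous and does not vanish on $[s_0,S]$. By \eqref{RE}, $e^{-sd_2(z-h_2)}u\to\tau_0(s)$ as $z\to-\infty$, uniformly in $x$ and $s\in[s_0,S]$. Thus $\cos\vartheta\ne0$ on $\{z\le-R_0\}\times[s_0,S]$ for some $R_0$. Changing the sign of the family if necessary, we choose the branch with
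\[
|\vartheta|<\pi/2\qquad\text{for }z\le-R_0,\quad s_0\le s\le S .
\]

\emph{The initial value of $s$.} Since $A(s_0)$ and $\tau_0(s_0)$ are nonzero, $u(s_0)$ has constant sign near each end of $M$. So the oscillation $K_0$ of $\vartheta(\cdot,s_0)$ on $M$ is finite. It does not depend on $S$, because $u(s_0)$ is a nonzero real multiple of $\breve U(s_0)$. We have $|\vartheta(\cdot,s_0)|\le K_0+\pi/2$.

\emph{The upper end.} The first series in \eqref{RE} is bounded for $z\ge h_1+1$, locally uniformly in complex $s$. Hence
\[
e^{-sc_2(R-h_1)}u(x,R,s)\longrightarrow A(s)\qquad(R\to\infty),
\]
uniformly for $x\in\mathbb R$ and $s$ in a complex neighborhood of $[s_0,S]$. Apply Rouch\'e's theorem on a thin rectangle around $[s_0,S]$ whose closure contains no other zeros of $A$. For all large $R$ and all $x$, the function $s\mapsto u(x,R,s)$ then has at most $N(S)$ zeros in $[s_0,S]$. The phase $\vartheta(x,R,s)$ takes values in $\pi/2+\pi\mathbb Z$ only at these zeros. Therefore
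\[
|\vartheta(x,R,S)-\vartheta(x,R,s_0)|\le\pi(N(S)+1).
\]

We insert these bounds in \eqref{MP} and let $R\to\infty$. This gives
\[
\sup_M|\vartheta(\cdot,S)|\le K_0+\pi(N(S)+3).
\]
By \eqref{BL}, the right side is $o(S)$. Lemma \ref{LI} yields $c_1\le\kappa_*$.
\end{proof}

\section{Conclusion}\label{CL}

In both polarizations and for all bounded measurable gratings, a nonzero plane pulse has a causal solution if and only if
\[
\sqrt{\varepsilon_1\mu_1}\,|\cos\theta|\le\kappa_* .
\]
In particular, the problem is solvable at every angle exactly when $\kappa_*=\sqrt{\varepsilon_1\mu_1}$, a condition strictly weaker than \eqref{GLH}. Throughout the solvable range, the local energy is bounded by the incident energy and tends to zero for pulses of finite energy.

Three questions remain. First, our causal solutions are Laplace transformable, as in \cite{GL}, so Theorem \ref{NE} does not address solutions of faster than exponential growth or solutions on a finite time interval. Second, Proposition \ref{SH} shows that the factor in \eqref{A1} must be unbounded, but not that $\log T$ is its exact order. Third, the eikonal inequality has an obvious analogue for biperiodic structures, but our proof of its necessity uses stream functions and is confined to two dimensions.

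\end{document}
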